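\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\widehat{\mathrm{Gr}}}
\newcommand{\dlog}{\operatorname{dlog}}

\title[Arborizable Webs, Open Tori, and Theta Functions]{Arborizable Webs, Open Tori, and Theta Functions for Grassmannian Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the conjecture of Fomin and Pylyavskyy that indecomposable arborizable $\SL_3$ webs give cluster variables in $\C[\Gr(3,n)]$. For every $n$ and every arborizable web, we construct an open algebraic torus in $\Gr(3,n)$ on which the web invariant is a monomial. We deduce that, up to a scalar, every arborizable web invariant is a theta function, and is a cluster monomial in a seed with the same frozen variables and the same upper cluster algebra as Scott's. For $n=9$ we show that this seed is one of Scott's, which completes the Fomin--Pylyavskyy classification of cluster variables in $\C[\Gr(3,9)]$. For $n\geq 10$ we do not prove that the seed is mutation equivalent to Scott's.
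\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns two families of elements of $\C[\Gr(3,n)]$, the homogeneous coordinate ring of the Grassmannian of $3$-planes in $\C^n$. The first consists of the invariants of \emph{non-elliptic webs}, planar graphs in a disk which Kuperberg \cite{Kup} showed to give a basis. The second consists of the \emph{cluster variables}, which are produced by repeated mutation from the seeds found by Scott \cite{Sco}. For $n\ge 9$ there are infinitely many cluster variables, and their recursive definition gives no way to recognize one.

Fomin and Pylyavskyy \cite{FP} proposed a test. They defined a local move on diagrams which preserves the invariant, and called a web \emph{arborizable} if these moves turn it into a tree. They conjectured that the cluster and frozen variables are exactly the invariants of the indecomposable arborizable webs \cite[Conjectures 9.1 and 10.6]{FP}. Fraser \cite{Fra} proved that every cluster variable has this form when $n=9$. Banaian, Catania, Gaetz, Moore, Musiker, and Wright \cite{BCGMMW} enumerated the indecomposable arborizable webs of Pl\"ucker degree $4$ for all $n$, and found agreement with the count of cluster variables conjectured in \cite{CDHHHL}.

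We are interested in the implication from webs to cluster variables. It is known when the web is itself a planar tree \cite[Corollary 8.10]{FP}, in the finite types $n\le 8$, and in Pl\"ucker degree $4$ for $n=9$ \cite[Section 5]{BCGMMW}. A general arborizable web has many cycles, and the tree it produces is non-planar and has repeated leaves. Neither picture suggests a cluster containing the invariant.

Our first main result, Theorem~\ref{thm:torus}, constructs such a cluster geometrically. Let $X\subset\Gr(3,n)$ be the locus where the frozen variables are nonzero. We show that \emph{the invariant of every arborizable web is invertible on an open algebraic torus in $X$}. To build the torus we label each edge of the web by a point and a line in $\mathbb P^2$, so that each vertex carries a triangle. Reading the labels around a face gives a polygon. We show that these polygons, together with some scalars, can be prescribed independently subject only to monomial relations. The labels are recovered from them by solving a system of polynomial equations, and arborizability makes this system triangular.

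In Section~\ref{sec:theta} we draw the consequences, collected in our second main result, Theorem~\ref{thm:main}. For all $n$, every arborizable web invariant is a scalar multiple of a theta function of Gross, Hacking, Keel, and Kontsevich \cite{GHKK}. In particular, up to sign, it has a positive Laurent expansion in every cluster. It is also a scalar multiple of a cluster monomial in a seed which has the usual frozen variables and whose upper cluster algebra is $\C[X]$. For $n\le 9$ this seed is one of Scott's, and together with Fraser's theorem this settles the conjectured classification for $\Gr(3,9)$ (Corollary~\ref{cor:39}). We also obtain a positivity statement for the higher dimer expansions of twists in \cite{BCGMMW} (Corollary~\ref{cor:twist}).

For $n\geq 10$ our results fall short of the conjecture. We do not show that the seed we construct is mutation equivalent to Scott's, nor that an indecomposable arborizable web has an irreducible invariant. The first of these would follow from a statement that does not mention webs, namely that every open torus in $X$ is a cluster torus.

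The construction is modeled on the non-abelianization map of Gaiotto, Moore, and Neitzke \cite{GMN}, which they conjectured to give cluster charts, and on its study for polynomial cubic differentials in \cite{Nei,KT}. We think of the triangulated disk dual to a web \cite{FKK} as the flat surface of such a differential, and of the quantities $\alpha_j,\beta_j$ below as its Stokes factors. The language of messages comes from belief propagation \cite{Pea}. No results from these theories are used. The step from tori to theta functions relies on the valuative independence theorem of Cheung, Magee, Mandel, and Muller \cite{CMMM}.

\section{Preliminaries}

In this section we fix notation and state the results we need on the cluster structure of $X$ and on its theta functions. We then recall the definition of arborization.

We represent points of $\mathbb P^2$ by nonzero vectors in $\C^3$ and lines by nonzero covectors, and write $\langle\cdot,\cdot\rangle$ for the pairing in either order. The cross product of two vectors is the covector with $\langle a\times b,c\rangle=\det(a,b,c)$, and dually for two covectors. We will use the identities
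\begin{equation}\label{eq:cross}
(a\times b)\times(b\times c)=\det(a,b,c)\,b,\qquad
\langle a\times b,\,c\times d\rangle=\langle a,c\rangle\langle b,d\rangle-\langle a,d\rangle\langle b,c\rangle .
\end{equation}

\subsection{Grassmannian cluster algebras}\label{subsec:cluster}

For $m\ge3$, let $X_m$ be the variety of $\SL_3$-orbits of tuples $v=(v_1,\dots,v_m)$ of vectors in $\C^3$ in which any three cyclically consecutive vectors are independent. It is open in the affine cone $\Gr(3,m)$. Fix $n\geq4$, and put $X=X_n$ and $N=3n-8$. The $n$ consecutive Pl\"ucker coordinates are the \emph{frozen variables}. An \emph{open torus} is a Zariski open subset of $X$ isomorphic to $(\C^\times)^N$.

We use the following standard facts \cite{Sco,GL,GLS13,GSV}. The variety $X$ is smooth, affine, and irreducible of dimension $N$. The rings $\C[\Gr(3,n)]$ and $\C[X]$ are factorial, and the units of $\C[X]$ are the scalar multiples of Laurent monomials in the frozen variables. The ring $\C[X]$ is Scott's cluster algebra with the frozen variables inverted, and equals the upper cluster algebra. The extended exchange matrices have full rank. The variables of any cluster are nonzero precisely on an open torus, called a \emph{cluster torus}.

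For each $m\geq 3$, fix a cluster of $X_m$ consisting of Pl\"ucker coordinates and let $T_m$ be its cluster torus (so $T_3=X_3=\C^\times$). Write $T=T_n$, with extended cluster $t_1,\dots,t_N$ and skew-symmetric matrix $(b_{ij})$ recording the quiver. The torus $T$ and its neighbors under mutation cover $X$ outside codimension two. Hence
\[
\Omega=\dlog t_1\wedge\dots\wedge\dlog t_N\qquad\text{and}\qquad \omega=\sum_{i<j}b_{ij}\,\dlog t_i\wedge\dlog t_j
\]
are regular on $X$, and $\Omega$ vanishes nowhere.

\subsection{Theta functions}

The next theorem follows from \cite{GHKK} and the maximal green sequence of \cite{MS}; see \cite[Theorem 16.13]{RW} and \cite{SW}.

\begin{theorem}\label{thm:GHKK}
The ring $\C[X]$ has a basis of \emph{theta functions} $\vartheta_g$, $g\in\Z^N$, with the following properties.
\begin{enumerate}
\item Each $\vartheta_g$ has nonnegative integer Laurent coefficients in every cluster.
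\item On $T$, the function $\vartheta_g/t^g$ is a polynomial with constant term $1$ in the algebraically independent exchange ratios $\hat y_k$.
\item The cluster monomials, with arbitrary integer powers of frozen variables, are the $\vartheta_g$ with $g$ in the \emph{cluster complex}. This is the product of the $\mathbf g$-vector fan with the space $\R^n$ of frozen directions.
\end{enumerate}
\end{theorem}

A \emph{toric valuation} of a torus with coordinates $x_1,\dots,x_N$ is one of the form $\sum_a c_ax^a\mapsto\min\{u\cdot a\mid c_a\neq0\}$ for some $u\in\Z^N$.

\begin{theorem}[{\cite[Theorem 1.1]{CMMM}}]\label{thm:CMMM}
For every toric valuation $\nu$ of $T$ and every finite sum $\sum_gc_g\vartheta_g$, we have $\nu\big(\sum_gc_g\vartheta_g\big)=\min_{c_g\ne0}\nu(\vartheta_g)$.
\end{theorem}

\subsection{Webs and arborization}

A \emph{tensor diagram} $D$ is a properly bicolored graph with black boundary vertices $1,\dots,n$ placed clockwise on a circle, and with trivalent internal vertices, each having a cyclic order on its edges. Placing $v_i$ at boundary vertex $i$, placing determinants at the internal vertices, and contracting along edges gives an invariant $\mathbf D\in\C[\Gr(3,n)]$. A \emph{web} is a tensor diagram embedded in the disk. It is \emph{non-elliptic} if it has no multiple edges and no $4$-cycle of internal vertices. The invariants of non-elliptic webs, called \emph{web invariants}, form a basis \cite{Kup,FP}. A web invariant is \emph{indecomposable} if it is not, up to sign, a product of two nonconstant web invariants.

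An edge at boundary vertex $i$ is a \emph{leg at $i$}. We always \emph{unclasp} diagrams, giving each leg its own \emph{free end}. A \emph{branch} at an internal vertex $a$ is an edge at $a$ whose removal cuts off a tree not containing $a$, taken together with that tree. A leg is the simplest example. Taking iterated cross products, a branch has a \emph{value}, which is a vector if $a$ is white and a covector if $a$ is black.

\begin{definition}[{\cite[Definition 10.3]{FP}}]\label{def:arb}
Let $a,b,c$ be a path of internal vertices, and suppose that $a$ and $c$ carry branches, not containing $b$, which are isomorphic as rooted trees with labeled leaves. Let $e_a,e_b,e_c$ be the remaining edges at $a,b,c$. An \emph{arborizing step} replaces $a,b,c$ by one vertex $d$ incident to $e_a$, $e_c$, and the first branch, and attaches the second branch to the far end of $e_b$ in place of $e_b$. A diagram is \emph{arborizable} if some sequence of such steps turns it into a forest.
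\end{definition}

The two branches have the same value up to sign, so by \eqref{eq:cross} an arborizing step preserves the invariant up to sign. In \cite{BCGMMW} the final forest is required to be connected. We allow several components, as is appropriate for cluster monomials.

\section{Splittings of tensor diagrams}\label{sec:splittings}

In this section we translate arborizability into a statement about configurations of points and lines. This is the only place where arborizing steps are used.

\begin{definition}
A \emph{splitting} of a tensor diagram $D$ over $v\in X$ assigns to each edge $e$ a point $P_e$ and a line $L_e$ with $P_e\notin L_e$, such that:
\begin{enumerate}
\item $P_e\in L_f$ whenever $e\ne f$ meet at an internal vertex;
\item $P_e=[v_i]$ whenever $e$ is a leg at $i$.
\end{enumerate}
We call $P_e$ the \emph{message} sent along $e$ toward its white end, and $L_e$ the message sent toward its black end.
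\end{definition}

At an internal vertex, the three points are the corners of a triangle and the three lines are the opposite sides. Thus each outgoing message is the join or intersection of the messages coming in along the other two edges.

\begin{definition}
A \emph{turn} is an ordered pair of distinct edges at an internal vertex. Its \emph{side message} is the message coming in along the third edge. A \emph{walk} is a sequence of edges in which consecutive edges form a turn, and consecutive turns occur at opposite ends of their common edge. The side messages of two consecutive turns are a point and a line. The walk is \emph{active} if these are never incident. A splitting is \emph{acyclic} if it has no closed active walk.
\end{definition}

\begin{proposition}\label{prop:splitting}
Let $D$ be an arborizable tensor diagram with $\mathbf D\neq0$. Then $D$ has a splitting over $v$ if and only if $\mathbf D(v)\ne0$. In that case the splitting is unique, is acyclic, and depends regularly on $v$.
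\end{proposition}

\begin{proof}
Suppose first that $D$ is a forest. By induction from the leaves, the message sent along an edge must be represented by the value of the tree behind it. The two values on an edge pair, up to sign, to the invariant of its component. This gives the claims, since a forest has no closed walk. The same argument shows the following: if a branch has nonzero value $u$, then each message sent into the branch and not incident to $[u]$ extends uniquely to the whole branch.

Now let $D'$ be obtained from $D$ by an arborizing step, and assume the proposition for $D'$. We use the notation of Definition~\ref{def:arb} and take $a$ to be white, the other case being dual. The edges $e_a,e_b,e_c$ are distinct, since otherwise $b$ is joined twice to $a$ or to $c$, and then $\mathbf D=0$. Let $P$ be the point represented by the value of the two branches. Write $P_a,L_a$ for the messages on $e_a$, and similarly for $e_b$ and $e_c$. Write $PQ$ for the line through $P$ and $Q$.

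In a splitting of $D$, the lines $L_{ab}=PP_a$ and $L_{bc}=PP_c$ are distinct. Since $P_{ab}\in L_{bc}$ and $P_{bc}\in L_{ab}$, we find that
\begin{equation}\label{eq:step}
P,P_a,P_c\text{ are not collinear},\qquad P_b=P,\qquad L_a=PP_c,\qquad L_c=PP_a .
\end{equation}
These are exactly the conditions that $D'$ imposes on the three edges, where we identify $e_b$ with the root edge of the second branch. Conversely, suppose \eqref{eq:step} holds and $P\notin L_b$. Then
\[
L_{ab}=PP_a,\qquad L_{bc}=PP_c,\qquad P_{ab}=L_{bc}\cap L_b,\qquad P_{bc}=L_{ab}\cap L_b
\]
is the unique way to form triangles at $a$, $b$, and $c$. In both diagrams the messages on the branches are then determined. So splittings of $D$ and of $D'$ are in bijection, by regular formulas that preserve the messages on $e_a,e_b,e_c$ and on all edges away from the step.

Finally, consider a closed active walk in $D$. It cannot enter a branch. It cannot contain $e_a,ab,e_b$ consecutively in either order, since the side messages $P$ and $L_{bc}$ are incident. The same holds for $e_c,bc,e_b$. So each passage through $\{a,b,c\}$ is $e_a,ab,bc,e_c$ or its reverse, and both its first and its last turn have side message $P$. Replacing each passage by the turn at $d$ between $e_a$ and $e_c$, whose side message is also $P$, gives a closed active walk in $D'$. There is none.
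\end{proof}

\section{Constructing the torus}\label{sec:torus}

The goal of this section is the following result.

\begin{theorem}\label{thm:torus}
Let $W$ be an arborizable non-elliptic web. Then there is an open torus $U\subset X$ on which $\mathbf W$ vanishes nowhere.
\end{theorem}

We may assume that $W$ is nonempty. We will define $U$ in terms of one polygon for each face of $W$. We then write down the equations for gluing polygons into a splitting (Proposition~\ref{prop:glue}), and show that they have a unique, polynomial solution (Lemmas~\ref{lem:exist} and~\ref{lem:triangular}).

\subsection{Face polygons}

\begin{definition}
For $m\geq3$, a \emph{polygon} is a sequence $(z_j)_{j\in\Z/2m}$, alternately of nonzero vectors and nonzero covectors, such that
\[
z_{j+1}\times z_{j-1}=\kappa_jz_j\qquad\text{with }\kappa_j\in\C^\times .
\]
Its vectors give a point of $X_m$. The polygon is \emph{generic} if this point lies in $T_m$.
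\end{definition}

By \eqref{eq:cross} we have $\langle z_j,z_{j+1}\rangle=0$ and $\langle z_j,z_{j+3}\rangle\ne0$. A polygon is determined by its vectors and by the scalars $\kappa_j$ at its covectors. So the $\SL_3$-orbits of generic polygons form a torus $T_m\times(\C^\times)^m$, on which each $\kappa_j$ is a scalar multiple of a monomial. We choose a representative of each orbit, depending regularly on the orbit, by making three fixed consecutive vectors the columns of a matrix $\operatorname{diag}(1,1,*)$.

For every $m\ge3$ there is a generic polygon with all $\kappa_j=1$. Indeed, take the vectors $(\cos\frac{2\pi a}{m},\sin\frac{2\pi a}{m},1)$, rescaled by a common factor so that $\det(z_{j+2},z_j,z_{j-2})=1$, and let each covector be $z_{j+1}\times z_{j-1}$. None of its Pl\"ucker coordinates vanishes.

Draw $W$ unclasped, with its free ends on the boundary circle. Since $W$ is non-elliptic, Euler's formula shows that every component has a leg. Hence the \emph{faces}, the regions into which $W$ cuts the disk, are themselves disks. For $v\in X$, let $\ell_i$ be the line through $[v_{i-1}]$ and $[v_i]$.

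\begin{definition}\label{def:face}
Given a splitting of $W$ over $v$ and a face $F$, travel clockwise around $F$ and record points and lines as follows.
\begin{itemize}
\item Along an edge, record the message sent in the direction of travel.
\item Along an arc of the circle, going clockwise from a leg $e$ at $i$ to the next leg, at $i'\geq i$, record $L_e\cap\ell_i$ and $\ell_i$. If $i'>i$, continue with $[v_i],\ell_{i+1},\dots,[v_{i'-1}],\ell_{i'}$. (Labels are read modulo $n$.)
\end{itemize}
The resulting cyclic sequence is the \emph{face sequence} of $F$.
\end{definition}

A face sequence alternates between points and lines, and consecutive entries are incident. Its length $2m$ depends only on $W$ and $F$, and $m\ge3$. For an internal face this is non-ellipticity. A face meeting the circle could have $m\le 2$ only if it were bounded by two legs at the same boundary vertex that meet at an internal vertex, and these would form a multiple edge. We fix a numbering of the positions in each face sequence.

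\begin{definition}
Let $U\subset X$ be the set of $v$ such that $\mathbf W(v)\neq0$ and every face sequence of the splitting over $v$ is represented by a generic polygon.
\end{definition}

This condition does not depend on the representatives, and $U$ is open by Proposition~\ref{prop:splitting}. We do not yet know that it is nonempty.

\begin{example}
Let $n=6$ and let $W$ be the tripod with invariant $\Delta_{135}$. Write $L$ for the line through $[v_3]$ and $[v_5]$. The face between the legs at $1$ and $3$ has sequence
\[
[v_3],\ L,\ L\cap\ell_1,\ \ell_1,\ [v_1],\ \ell_2,\ [v_2],\ \ell_3 .
\]
Given $\Delta_{135}\ne0$, it comes from a polygon exactly when $\Delta_{136}$ and $\Delta_{235}$ are nonzero. The other two faces are similar, and $U$ is the cluster torus with mutable variables $\Delta_{135},\Delta_{136},\Delta_{235},\Delta_{145}$.
\end{example}

A \emph{decoration} of a splitting is a choice of representative for every entry of every face sequence, subject to two rules. The two messages on each edge must pair to $1$, and the entry $[v_i]$, which is recorded along exactly one arc, must be represented by $v_i$. Let $\widetilde U$ be the variety of decorated splittings over points of $U$, up to $\SL_3$. Then $\widetilde U\to U$ is a principal bundle for the torus $H$ that rescales the representatives.

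\subsection{The gluing equations}

Let $(z_j)$ be the polygon of a face $F$ in a decorated splitting. If position $j$ was recorded along an edge, call it an \emph{edge position}. In that case let $e_j$ be the edge, directed as it is traversed, and let $w_j$ be the message on $e_j$ opposite to $z_j$. Then
\begin{equation}\label{eq:N}
\langle w_j,z_j\rangle=1,\qquad\text{and}\qquad\langle w_j,w_{j+1}\rangle=0\ \text{ if $e_j$ ends at an internal vertex.}
\end{equation}
If instead $e_j$ ends at a free end, then $w_j$ and $z_{j+3}$ represent the same point, so
\begin{equation}\label{eq:L}
w_j=z_{j+3}/\langle z_{j+3},z_j\rangle .
\end{equation}

Suppose $e_{j-1}$ and $e_j$ meet at the internal vertex $\tau$, and let $f_j$ be the third edge there. Let $\delta_\tau$ be the determinant of the incoming messages at $\tau$, taken in counterclockwise order. The outgoing messages form the dual basis. Hence the incoming messages along $e_{j-1},e_j,f_j$ are
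\begin{equation}\label{eq:basis}
z_{j-1},\qquad w_j,\qquad \delta_\tau\,w_{j-1}\times z_j .
\end{equation}

Now let $e_j$ run from the internal vertex $\tau$ to a vertex $\sigma$. The face $F'$ on the other side traverses this edge in the opposite direction, at some position $j'$. We use primes for the data of $F'$. If $\sigma$ is internal, then \eqref{eq:basis} at $\sigma$ gives
\begin{equation}\label{eq:match}
z'_{j'-1}=\delta_\sigma\,w_j\times z_{j+1}.
\end{equation}
If $\sigma$ is the free end of a leg at $i$, then $z'_{j'-1}$ and $w_j\times z_{j+1}$ both represent $\ell_i$, and we define $\delta_\sigma$ by \eqref{eq:match}.

Put
\[
\alpha_j=\langle w_{j-1},z_{j+1}\rangle,\qquad\beta_j=\langle w_{j+1},z_{j-1}\rangle ,
\]
the first when $e_j$ starts at an internal vertex and the second when it ends at one. Our remaining equations, for each $e_j$ running from an internal vertex $\tau$ to a vertex $\sigma$, are
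\begin{align}
\delta_\tau\kappa'_{j'}&=\delta_\sigma\kappa_j,\label{eq:K}\\
\beta'_{j'}&=-\delta_\tau\delta_\sigma\alpha_j.\label{eq:S}
\end{align}

\begin{definition}
Let $Y$ be the variety whose points consist of an orbit of generic polygons of the appropriate length for each face, and a scalar $\delta_\tau\in\C^\times$ for each internal vertex and each free end, satisfying \eqref{eq:K}. Let $Z$ be the variety of pairs $(y,w)$, where $y\in Y$ and $w=(w_j)$ satisfies \eqref{eq:N}, \eqref{eq:L}, and \eqref{eq:S}. Here the chosen representative polygon of $F$ and the $w_j$ of $F$ lie in their own copy $V_F$ of $\C^3$ or its dual.
\end{definition}

The variety $Y$ is cut out of a torus by setting monomials equal to constants. It is nonempty, since we may take every $\kappa_j$ and $\delta_\tau$ to be $1$. So $Y$ is a coset of a closed subgroup of a torus.

\begin{proposition}\label{prop:glue}
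Recording the polygons, the scalars $\delta_\tau$, and the messages $w_j$ gives an isomorphism $\widetilde U\cong Z$.
\end{proposition}

\begin{proof}
Consider any polygons, scalars, and $w_j$ satisfying \eqref{eq:N}. At each corner of a face, \eqref{eq:basis} is a basis indexed by the three edges at $\tau$. It has determinant $\delta_\tau$, and its dual basis begins with $w_{j-1},z_j$. Matching the bases gives volume-preserving isomorphisms between the spaces of the three faces at $\tau$.

Let $e_j$ run from the internal vertex $\tau$ to $\sigma$, and let $\phi_\tau\colon V_F\to V_{F'}$ be the isomorphism at $\tau$. By \eqref{eq:cross}, the element $\delta_\sigma w_j\times z_{j+1}$ pairs with the basis \eqref{eq:basis} to give
\begin{equation}\label{eq:pairings}
\delta_\sigma\kappa_j,\qquad0,\qquad-\delta_\tau\delta_\sigma\alpha_j .
\end{equation}
The corresponding basis for $F'$ is $\delta_\tau w'_{j'}\times z'_{j'+1},\ z'_{j'},\ w'_{j'+1}$. The element $z'_{j'-1}$ pairs with it to give $\delta_\tau\kappa'_{j'},\ 0,\ \beta'_{j'}$. Therefore \eqref{eq:K} and \eqref{eq:S} together are equivalent to
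\begin{equation}\label{eq:phi}
\phi_\tau(\delta_\sigma\,w_j\times z_{j+1})=z'_{j'-1}.
\end{equation}
For a decorated splitting, \eqref{eq:phi} is just \eqref{eq:match}. So we have a morphism $\widetilde U\to Z$.

Conversely, take a point of $Z$. We claim that $\phi_\tau=\phi_\sigma$ when both ends of $e_j$ are internal. By definition, both maps send $z_j$ to $w'_{j'}$ and $w_j$ to $z'_{j'}$. By \eqref{eq:phi} they agree on $w_j\times z_{j+1}$, and hence on $z_j\times(w_j\times z_{j+1})=-z_{j+1}$. By \eqref{eq:phi} with the two faces exchanged, they agree on $z_{j-1}$. Since $\det(z_{j-1},w_j,z_{j+1})=\kappa_j\ne0$, the claim follows.

We now have an isomorphism across every edge, and these compose to the identity around every internal vertex. As the disk is simply connected, they identify all the $V_F$ with a single space. There the $z_j$ and $w_j$ give a point and a line on each edge, forming a triangle at each internal vertex.

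It remains to check the boundary. Let $e_j$ end at a free end. By \eqref{eq:L} and \eqref{eq:phi}, the pairs $(z'_{j'-1},z'_{j'})$ and $(z_{j+2},z_{j+3})$ represent the same line and point. Following the circle, we see that all entries which Definition~\ref{def:face} calls $\ell_i$ represent one line, and that all entries it calls $[v_i]$, including the points on the legs at $i$, represent one point. Let $v_i$ be the representative recorded along an arc. Each of the triples $\ell_i,[v_i],\ell_{i+1}$ and $[v_i],\ell_{i+1},[v_{i+1}]$ occurs consecutively in some polygon. So $\ell_{i+1}$ joins the distinct points $[v_i]$ and $[v_{i+1}]$, and it differs from $\ell_i$. Thus $v\in X$, and we have a decorated splitting over $v$ with the given polygons. By Proposition~\ref{prop:splitting}, $\mathbf W(v)\ne0$, so $v\in U$. This construction is regular and is inverse to the first.
\end{proof}

\subsection{Solving the equations}

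For $y\in Y$ and $s\in\C^\times$, let $y_s\in Y$ be obtained by multiplying every $\delta_\tau$ by $s$.

\begin{lemma}\label{lem:exist}
Let $y\in Y$. For all sufficiently large $|s|$ there is a point of $Z$ over $y_s$ at which $\alpha_j\beta_j\neq1$ for every internal edge $e_j$.
\end{lemma}

\begin{proof}
Put $q=s^{-2}$. Over $y_s$, equation \eqref{eq:S} reads $\alpha_j=-q\beta'_{j'}/(\delta_\tau\delta_\sigma)$, which makes sense at $q=0$. There are three scalar equations for each unknown $w_j$. If $e_j$ ends at a free end, they are \eqref{eq:L}. Otherwise they are \eqref{eq:N} and the equation for $\alpha_{j+1}=\langle w_j,z_{j+2}\rangle$.

At $q=0$, a solution is given by $w_j=z_{j+3}/\langle z_{j+3},z_j\rangle$ for all $j$. Let $\dot w$ solve the linearized equations at this solution, with $q$ held at $0$. If $e_j$ ends at a free end then $\dot w_j=0$. Otherwise $\dot w_j$ annihilates $z_j$ and $z_{j+2}$, so it is a multiple of $z_{j+1}$. In the equation
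\[
\langle\dot w_j,w_{j+1}\rangle+\langle w_j,\dot w_{j+1}\rangle=0
\]
the second term vanishes, because $\dot w_{j+1}$ is a multiple of $z_{j+2}$. Since $\langle z_{j+1},w_{j+1}\rangle=1$, we get $\dot w_j=0$. By the implicit function theorem, the solution extends to all small $q$. As $q\to0$, each $\alpha_j$ tends to $0$ and each $\beta_j$ stays bounded.
\end{proof}

In particular $U$ is nonempty, so $Z\cong\widetilde U$ is irreducible. Let $R\subset\C[Z]$ be the image of $\C[Y]$. It contains the coordinates of the $z_j$, as well as $\kappa_j^{\pm1}$, $\delta_\tau^{\pm1}$, and $\langle z_{j+3},z_j\rangle^{-1}$.

\begin{lemma}\label{lem:triangular}
The coordinates of every $w_j$ lie in $R$. Hence $Z\to Y$ is a closed embedding.
\end{lemma}

\begin{proof}
Throughout this proof, equalities and inequalities refer to functions on $Z$.

\emph{Step 1: an order on turns.} Let $e_j$ be an internal edge running from $\tau$ to $\sigma$. Up to reversal there are four walks of three edges with middle edge $e_j$. Their side messages pair as follows:
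\begin{equation}\label{eq:table}
\begin{aligned}
f_j,\,e_j,\,f_{j+1}&:\ \beta_j, &\qquad f_j,\,e_j,\,e_{j+1}&:\ \delta_\sigma\kappa_j,\\
e_{j-1},\,e_j,\,e_{j+1}&:\ -\delta_\tau\delta_\sigma\alpha_j, &\qquad e_{j-1},\,e_j,\,f_{j+1}&:\ \delta_\tau(1-\alpha_j\beta_j)/\kappa_j .
\end{aligned}
\end{equation}
The first entry is the definition of $\beta_j$, and the next two come from \eqref{eq:pairings}. For the last, let $p$ and $p'$ be the incoming messages along $f_j$ and $f_{j+1}$. Then $z_{j-1}\times p=-\delta_\tau z_j$ and $w_{j+1}\times p'=\delta_\sigma w_j$. Pairing these and using \eqref{eq:cross} gives
\[
-\delta_\tau\delta_\sigma=-\delta_\tau\delta_\sigma\alpha_j\beta_j-\delta_\sigma\kappa_j\langle p,w_{j+1}\rangle ,
\]
as required.

Since $Z$ is irreducible, it has a point at which none of the nonzero functions in \eqref{eq:table} vanishes. We use the word ``active'' with reference to the splitting at this point. By Lemma~\ref{lem:exist}, the two walks in the right-hand column of \eqref{eq:table} are always active. Say that one turn \emph{precedes} another if they are the first and last turns of an active walk with at least two turns. By Proposition~\ref{prop:splitting}, this is a strict partial order.

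Attach to $\alpha_j$ the turn $(f_j,e_{j-1})$, and to $\beta_j$ the turn $(e_{j+1},f_{j+1})$. Then the functions $\alpha_j$ and $\beta'_{j'}$ in \eqref{eq:S} have the same turn, and they differ by a unit of $R$.

\emph{Step 2: the $w_j$ in terms of the $\alpha_k$.} If $e_j$ ends at an internal vertex, then
\begin{equation}\label{eq:R}
w_j=\kappa_{j+1}^{-1}\,w_{j+1}\times(z_{j+2}-\alpha_{j+1}z_j).
\end{equation}
If in addition $\alpha_{j+1}=0$ and $e_{j+1}$ ends at an internal vertex, then
\begin{equation}\label{eq:R'}
w_j=(z_{j+3}-\alpha_{j+2}z_{j+1})/\langle z_{j+3},z_j\rangle .
\end{equation}
In both formulas, each side pairs with the basis $z_j,w_{j+1},z_{j+2}$ to give $1,0,\alpha_{j+1}$.

Call an integer $k>j$ \emph{visible from $j$} if $j,j+1,\dots,k$ are all edge positions and $\alpha_l\ne0$ for $j<l\le k-2$. Then the coordinates of $w_j$ are polynomials over $R$ in the $\alpha_k$ with $k$ visible from $j$. To see this, apply \eqref{eq:R} repeatedly, stopping as soon as \eqref{eq:L} or \eqref{eq:R'} applies. The process stops even for an internal face. Otherwise all of its $\alpha_l$ would be nonzero, and by \eqref{eq:table} its boundary would be a closed active walk.

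\emph{Step 3: each $\beta_j$ is a polynomial over $R$ in functions $\alpha_k$ whose turns precede that of $\beta_j$.} By Step 2, $\beta_j=\langle w_{j+1},z_{j-1}\rangle$ is a polynomial in the $\alpha_k$ with $k$ visible from $j+1$. For such a $k$, consider the walk
\[
f_k,\ e_{k-1},\ e_{k-2},\ \dots,\ e_{j+1},\ f_{j+1}.
\]
Its first turn is that of $\alpha_k$ and its last is that of $\beta_j$.

Suppose $k\ge j+3$. The passages through $e_{k-1}$ and $e_{j+1}$ lie in the right-hand column of \eqref{eq:table}. The passage through each other $e_l$ is governed by $\alpha_l$, which is nonzero by visibility. So the walk is active.

Suppose $k=j+2$. Then the walk is active if $\beta_{j+1}\ne0$, and the variable $\alpha_{j+2}$ may be ignored if it is zero. In the remaining case $\beta_{j+1}=0$ and $\alpha_{j+2}\ne0$. Here $\det(w_{j+2},z_{j+1},z_{j-1})=\kappa_j\beta_{j+1}=0$, so \eqref{eq:R} gives
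\[
\beta_j=\kappa_{j+2}^{-1}\det(w_{j+2},z_{j+3},z_{j-1}).
\]
This is a polynomial in the $\alpha_k$ with $k$ visible from $j+2$. Each such $k$ is at least $j+3$, and is visible from $j+1$ because $\alpha_{j+2}\neq0$. So the previous case applies.

By Step 3, equation \eqref{eq:S}, and induction on the order of Step 1, every $\alpha_j$ and $\beta_j$ lies in $R$. Step 2 now finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
By Lemma~\ref{lem:triangular}, the image of $Z$ in $Y$ is closed. By Lemma~\ref{lem:exist}, for each $y\in Y$ it contains $y_s$ for infinitely many $s$, and hence for $s=1$. So $\widetilde U\cong Z\cong Y$. In particular $Y$ is irreducible, and is therefore a coset of a subtorus. The torus $H$ acts on $Y$ by multiplying each Pl\"ucker coordinate of each polygon, each $\kappa_j$, and each $\delta_\tau$ by a character. That is, it acts by translations. Hence $U\cong Y/H$ is a torus. It is open in $X$, and $\mathbf W$ vanishes nowhere on it by definition.
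\end{proof}

\section{Theta functions and cluster structures}\label{sec:theta}

In this section we compare the torus of Theorem~\ref{thm:torus} with the cluster structure on $X$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $W$ be an arborizable non-elliptic web with $n$ boundary vertices.
\begin{enumerate}
\item The invariant $\mathbf W$ and all of its powers are scalar multiples of theta functions.
\item There is a seed of geometric type, with upper cluster algebra $\C[X]$ and with scalar multiples of the usual frozen variables, in which $\mathbf W$ is a scalar multiple of a cluster monomial. All cluster monomials obtained from this seed by mutation are scalar multiples of theta functions.
\item If $n\le9$, then $\mathbf W$ is a scalar multiple of a cluster monomial in Scott's cluster structure.
\end{enumerate}
\end{theorem}

We deduce it from three statements about an arbitrary open torus $U\subset X$. These follow the approach to cluster varieties through volume forms in \cite{GHK}, and the recovery of exchange matrices from $\omega$ in \cite{GSV}.

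\begin{lemma}\label{lem:forms}
Let $x_1,\dots,x_N$ be coordinates on an open torus $U$. Then
\[
\Omega=c\,\dlog x_1\wedge\dots\wedge\dlog x_N,\qquad\omega=\sum_{i<j}\omega_{ij}\,\dlog x_i\wedge\dlog x_j ,
\]
where $c\in\C^\times$ and $(\omega_{ij})$ is a skew-symmetric integer matrix. Moreover, $U$ and $T$ have the same toric valuations.
\end{lemma}

\begin{proof}
Both forms are sums of wedge products of logarithmic differentials of rational functions, and both are regular on $U$. So they have at most logarithmic poles along the boundary of $(\mathbb P^1)^N\supset U$. The sheaves of logarithmic forms there are free on the wedge products of the $\dlog x_i$, so the coefficients are constant.

For suitable radii $\rho_i$, the compact torus $\{|x_i|=\rho_i\}$ lies in $T$, since a nonzero Laurent polynomial is dominated by one of its terms on some such torus. On $T$ the class of $\omega/(2\pi\sqrt{-1})^2$ is integral, and the $\omega_{ij}$ are among its periods.

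Finally, the nontrivial toric valuations of a torus are the multiples of the divisorial valuations along which its invariant volume form has a pole \cite[Section 1]{GHK}. The tori $U$ and $T$ have proportional volume forms.
\end{proof}

\begin{proposition}\label{prop:theta}
If $f\in\C[X]$ vanishes nowhere on an open torus $U$, then $f$ is a scalar multiple of a theta function.
\end{proposition}

\begin{proof}
Write $f=\sum_gc_g\vartheta_g$ and choose $g$ with $c_g\ne0$. By Theorem~\ref{thm:CMMM} and Lemma~\ref{lem:forms}, we have $\nu(\vartheta_g/f)\ge0$ for every toric valuation $\nu$ of $U$. But $\vartheta_g/f$ is a Laurent polynomial on $U$, so it is constant.
\end{proof}

\begin{proposition}\label{prop:seed}
Every open torus $U$ is the cluster torus of a seed of geometric type whose upper cluster algebra is $\C[X]$. Its frozen variables are scalar multiples of the usual ones, and its mutable variables are irreducible elements of $\C[\Gr(3,n)]$.
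\end{proposition}

\begin{proof}
Since $U$ is affine, $X\setminus U$ is a union of prime divisors $D_1,\dots,D_d$. Let $x_k\in\C[\Gr(3,n)]$ be an irreducible equation for $D_k$. The units of $\C[U]$ modulo scalars are freely generated by $x_1,\dots,x_d$ and the frozen variables. So $d=N-n$, and if we name the frozen variables $x_{d+1},\dots,x_N$, then $x_1,\dots,x_N$ are coordinates on $U$.

Scott's exchange matrix has full rank. This says that contraction with $\omega$ is injective on tangent vectors that annihilate the frozen variables. Hence the first $d$ rows of $(\omega_{ij})$ are linearly independent. For $k\le d$, let $B_k$ be the primitive integer vector on the ray spanned by row $k$. The $B_k$ are the rows of an extended exchange matrix of full rank with skew-symmetrizable principal part. Put $y_k=x^{B_k}=M_k^+/M_k^-$, a ratio of coprime monomials not involving $x_k$.

The form $\omega$ is regular along $D_k$, so its residue, a nonzero multiple of $\dlog y_k$, vanishes on $D_k$. Thus $y_k$ is a nonzero constant on $D_k$. As the $B_k$ are independent, we may rescale the $x_j$ so that all these constants are $-1$. Then
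\[
x_k'=(M_k^++M_k^-)/x_k
\]
is regular on $X$. Let $U_k$ be the torus with coordinates $x_k'$ and $x_j$ for $j\neq k$. Let $E_k\subset U_k$ be the divisor $1+y_k=0$, which is irreducible because $B_k$ is primitive. Note that $U_k\setminus E_k\subset U$.

We claim that $D_k$ and $E_k$ define the same valuation. Write $1+y_k=x_k^ah$, where $a\ge1$ and $h$ is a unit at the generic point of $D_k$. By Lemma~\ref{lem:forms}, $\Omega$ is the wedge product of
\[
\dlog x_k\wedge dy_k=x_k^{a-1}\,dx_k\wedge dh
\]
with a form that is regular at this point. Since $\Omega$ vanishes nowhere, $a=1$. So $x_k'$ is a unit at the generic point of $D_k$, and the birational map $X\dashrightarrow U_k$ is defined there. It pulls the invariant volume form of $U_k$ back to a nonzero constant multiple of $\Omega$, so it is a local isomorphism there. It sends $D_k$ into $E_k$, which proves the claim.

It follows that an element of $\C[U]$ is regular along $D_k$ if and only if it lies in $\C[U_k]$. Since $X$ is normal,
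\[
\C[X]=\C[U]\cap\C[U_1]\cap\dots\cap\C[U_d].
\]
For a seed of full rank, this intersection is the upper cluster algebra \cite[Corollary 1.9]{BFZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ be the torus of Theorem~\ref{thm:torus}. Part (1) follows from Proposition~\ref{prop:theta}.

For part (2), take the seed $x_1,\dots,x_N$ of Proposition~\ref{prop:seed}. Since $\mathbf W$ is a unit on $U$, its irreducible factors in $\C[\Gr(3,n)]$ are among the $x_i$. By the Laurent phenomenon, each seed obtained from this one by mutation defines an open torus in $X$. So Proposition~\ref{prop:theta} applies to all of its cluster monomials.

For part (3), let $a\in\Z^N$ with $a_1,\dots,a_d\geq0$. Then $x^a$ is a scalar multiple of some $\vartheta_{g(a)}$. The map $a\mapsto g(a)$ is injective, and it is additive by Theorem~\ref{thm:GHKK}(2). So its image spans a full-dimensional cone. For $n\le9$ the mutable quiver is of finite type or of type $E_8^{(1,1)}$, and its $\mathbf g$-vector fan is dense by Plamondon and Yurikusa \cite[Corollary 1.2]{PY}. We can therefore choose $a$ with $a_1,\dots,a_d>0$ such that $g(a)$ lies in the interior of a maximal cone of the cluster complex. Then $\vartheta_{g(a)}$ is a monomial involving every mutable variable of one of Scott's clusters. Its nonvanishing locus in $X$ is both $U$ and the torus of that cluster. Hence $U$ is one of Scott's cluster tori, and $\mathbf W$ is a scalar multiple of a monomial in that cluster.
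\end{proof}

\begin{corollary}\label{cor:39}
Up to sign, the cluster and frozen variables of $\C[\Gr(3,9)]$ are exactly the indecomposable invariants of arborizable non-elliptic webs.
\end{corollary}

\begin{proof}
Fraser \cite[Theorem 9.10]{Fra} proved that in $\C[\Gr(3,9)]$ every cluster variable is an indecomposable arborizable web invariant, and every cluster monomial is a web invariant. Conversely, let $W$ be a nonempty arborizable web. By Theorem~\ref{thm:main}(3), $\mathbf W$ is a scalar multiple of a cluster monomial, and the scalar is $\pm1$ because web invariants form a basis. If the monomial had two or more factors, $\mathbf W$ would be a product of two nonconstant web invariants, up to sign.
\end{proof}

Our last application concerns the twist. Let $G$ be a reduced top cell plabic graph of type $(3,n)$, and let $f$ be a homogeneous element of Pl\"ucker degree $r$. In \cite[Section 3]{BCGMMW}, the twist of $f$ is written as $\sum_D\langle\mathbf D,f\rangle\operatorname{fwt}_G(D)$. The sum runs over $r$-dimer covers $D$ of $G$, the bracket is the Fraser--Lam--Le pairing, and $\operatorname{fwt}_G(D)$ is a Laurent monomial in the cluster of $G$.

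\begin{corollary}\label{cor:twist}
Let $W$ be an arborizable non-elliptic web. Then the nonzero Laurent coefficients of $\mathbf W$, in all of Scott's clusters, have the same sign. The same is true of the twist of $\mathbf W$, and hence of the sum $\sum_D\langle\mathbf D,\mathbf W\rangle\operatorname{fwt}_G(D)$ once like terms are collected.
\end{corollary}

\begin{proof}
The first claim follows from Theorems~\ref{thm:main}(1) and~\ref{thm:GHKK}(1). The scalar is real because $\mathbf W$ has integer coefficients. The twist of \cite{BCGMMW} differs from the twist automorphism of $X$ in \cite{MuSp} by rescaling each vector by a signed frozen variable. Since $\mathbf W$ is homogeneous, its twist is a unit of $\C[X]$ times the pullback of $\mathbf W$ under an automorphism. So the twist is again invertible on an open torus, and Proposition~\ref{prop:theta} applies.
\end{proof}

We close with the question left open by Theorem~\ref{thm:main}. Is every open torus in $X$ one of Scott's cluster tori? A positive answer would extend part (3) to all $n$. The proof above gives this whenever the cone spanned by the $g(a)$ meets the interior of a maximal cone of the cluster complex, but for $n\ge10$ that complex is not dense \cite{PY}. The question is a geometric counterpart of the reachability problem for rigid modules \cite{GLS06} and for real simple modules (see \cite{Sak}). Its answer must use some special property of $X$, since other cluster varieties can carry inequivalent cluster structures \cite{Zho}.

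\end{document}
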